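\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title[Non-uniqueness of RUD bases]{An elementary proof of the non-uniqueness of RUD bases in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B09, 46B15}
\keywords{Conditional basis, random unconditional divergence.}

\begin{abstract}
We give a short proof of the theorem of Lopez-Abad and Tradacete that a basis of random unconditional divergence is never unique. The proof rests on two explicit triangular operators. It needs neither the Bourgain--Delbaen spaces nor the classification of the spaces with a unique unconditional basis.
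\end{abstract}
\maketitle

\section{Introduction}

A basis $(x_n)$ of a Banach space is of \emph{random unconditional divergence} (RUD) when there is a constant $C$ such that
\begin{equation}\label{rud}
\Big\|\sum_n a_nx_n\Big\|\le C\,\E\Big\|\sum_n \vep_na_nx_n\Big\|
\end{equation}
for all finitely supported scalar sequences $(a_n)$, where the $\vep_n$ are independent uniform signs. J. Lopez-Abad and P. Tradacete introduced these bases in \cite{LAT}, by reversing the inequality that defines the RUC systems of P. Billard, S. Kwapie\'n, A. Pe\l czy\'nski and Ch. Samuel \cite{BKPS}.

Up to equivalence, each of $c_0$, $\ell_1$ and $\ell_2$ has only one normalized unconditional basis, and $\ell_1$ has only one normalized RUC basis. In contrast, a space with an RUD basis always has a second, non-equivalent one \cite[Theorem 3.2]{LAT}. The purpose of this note is to give a simpler proof of this result (Theorem \ref{main}).

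The argument in \cite{LAT} has three substantial ingredients. A theorem of J. Lindenstrauss and M. Zippin \cite{LZ}, which depends on Zippin's characterization of perfectly homogeneous bases \cite{Z}, reduces the question to $\ell_1$, $\ell_2$ and $c_0$. The case of $\ell_1$ is easy, but $\ell_2$ requires a conditional Hilbertian basis, such as the one of K. I. Babenko \cite{Ba}. For $c_0$, which is the main case, the authors import finite dimensional bases from the construction of J. Bourgain and F. Delbaen \cite{BD}. They then split these into three unconditional pieces, by means of recursively chosen norming coordinates.

We will quote none of these results. For $c_0$ we use the single recursion
$$
x_{k+1}=a_{k+1}+J(x_k,a_k/2),
$$
where $J$ is a linear map with $\|J(u,v)\|=\|u\|+\|v\|$. All the estimates, including the one for the basis constant, follow from this identity and the triangle inequality, and no splitting is needed. The recursion is a stripped-down form of the idea of \cite{BD}, where new coordinates record signed, damped combinations of old ones. The passage from finite dimensions to $c_0$ is as in \cite{LAT}. A reader who accepts the classical reduction to $c_0$ only needs Subsection \ref{sec-c0}.

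All the other spaces are handled together, so there is no need to identify them. From the argument of \cite{LZ} we keep only the short first step, an instance of Pe\l czy\'nski's decomposition method \cite{P}, and we include its proof. We then subtract from each unit vector, indexed by a node of a tree, one half of the sum of its children. For the binary tree in $\ell_1$ these vectors are due to Lindenstrauss \cite{L}. They were used to build conditional bases of $\ell_1$ by S. J. Dilworth and D. Mitra \cite{DM}, and variants for $\ell_p$, $p\le1$, appear in \cite{AAW}. In those works the tree is listed level by level. Our observation is that finite trees listed lexicographically give a basis of any symmetric sequence space.

Our terminology is that of \cite{LT}. Bases are Schauder bases, the spaces denoted by $X$ are infinite dimensional, and scalars are real (see Remark \ref{complex} for the complex case).

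\section{RUD and symmetric bases}

\begin{definition}
A basis is \emph{$C$-RUD} when it satisfies \eqref{rud}. A basis is \emph{symmetric} when each of its permutations is a basis equivalent to it, and \emph{$1$-symmetric} when all permutations and changes of signs of the coefficients are isometries.
\end{definition}

Multiplying the vectors of a basis by non-zero scalars affects neither \eqref{rud} nor unconditionality. For this reason uniqueness is understood among normalized bases. For an unconditional basis, the two quantities
$$
\Big\|\sum_n a_nx_n\Big\|\qquad\text{and}\qquad \E\Big\|\sum_n \vep_na_nx_n\Big\|
$$
are uniformly comparable. Thus unconditional bases are RUD, and a basis is conditional as soon as the second quantity is unbounded on vectors of norm one.

Besides the elementary properties of unconditional bases, we use two textbook facts.
\begin{enumerate}
\item[(a)] A sequence $(x_n)$ of non-zero vectors with dense span is a basis, with basis constant at most $K$, if $\|\sum_{n\le m}a_nx_n\|\le K\|\sum_na_nx_n\|$ for all $m$ and all finitely supported $(a_n)$ \cite[Section 1.a]{LT}.
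\item[(b)] A normalized symmetric basis is normalized and $1$-symmetric for some equivalent norm \cite[Section 3.a]{LT}.
\end{enumerate}

Given a normalized $1$-symmetric basis $(e_n)$, we write
$$
\la(n)=\|e_1+\dots+e_n\|.
$$
The coordinate projection onto a set $A\subseteq\N$ is denoted by $P_A$. It has norm at most one.

\section{Uniqueness of RUD bases}

\begin{theorem}[J. Lopez-Abad and P. Tradacete \cite{LAT}]\label{main}
If a Banach space $X$ has an RUD basis, then it has two normalized RUD bases which are not equivalent.
\end{theorem}

We will deduce this from a dichotomy, together with one construction for each alternative.

\begin{lemma}\label{dichotomy}
Let $(e_n)$ be a normalized unconditional basis of $X$ which is equivalent to every other such basis. Then, after renorming, $(e_n)$ is normalized and $1$-symmetric, and either $X$ is isomorphic to $c_0$ or there is an integer $q\ge2$ such that
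\begin{equation}\label{growth}
\sup_n 2^{-n}\la(q^n)=\infty.
\end{equation}
\end{lemma}

\begin{proof}
A semi-normalized unconditional basis is equivalent to its normalization. Hence every such basis, in any space isomorphic to $X$, is equivalent to $(e_n)$. In particular $(e_n)$ is symmetric, and we renorm $X$ as in (b).

Split $\N$ into successive finite intervals $A_j$, with every positive length occurring infinitely often. Let $U$ be the closed span of the normalized blocks
$$
u_j=\frac1{\la(\# A_j)}\sum_{i\in A_j}e_i.
$$
Averaging the coefficients over each $A_j$ is a norm one projection onto $U$, because it sends a finitely supported vector to an average of its permutations. So $X\cong W\oplus U$ for some $W$. Also $U\cong U\oplus U$: divide the intervals into two families, each containing every length infinitely often, and use symmetry. Therefore
$$
X\cong W\oplus U\oplus U\cong X\oplus U.
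$$
It follows that the unconditional basis $(e_1,0),(0,u_1),(e_2,0),(0,u_2),\dots$ of $X\oplus U$ is equivalent to $(e_n)$, so $(u_j)$ is equivalent to $(e_{2j})$. A sum of $n$ distinct blocks $u_j$ of length $m$ has norm $\la(mn)/\la(m)$. Hence there is a constant $K$ such that
$$
\la(m)\la(n)\le K\la(mn)\qquad\text{for all }m,n.
$$
If $\la$ is unbounded, choose $q\ge2$ with $\la(q)\ge4K$. Then $\la(q^n)\ge4^n$ by induction, and \eqref{growth} holds. If $\la$ is bounded by $L$, then $\max_n|a_n|\le\|\sum_na_ne_n\|\le L\max_n|a_n|$, and $X\cong c_0$.
\end{proof}

The next two lemmas are proved in Section \ref{sec-bases}.

\begin{lemma}\label{c0}
There is a conditional RUD basis of $c_0$.
\end{lemma}

\begin{lemma}\label{tree}
Suppose that $X$ has a normalized $1$-symmetric basis satisfying \eqref{growth} for some integer $q\ge2$. Then $X$ has a conditional RUD basis.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
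Let $(e_n)$ be a normalized RUD basis of $X$, and suppose that all the others are equivalent to it. This applies to $(\theta_ne_n)$ for every choice of signs $(\theta_n)$, so $(e_n)$ is unconditional. Since unconditional bases are RUD, Lemma \ref{dichotomy} applies. By Lemma \ref{c0} or Lemma \ref{tree}, $X$ has a conditional RUD basis. Its normalization, in the original norm, is still RUD and conditional, so it is not equivalent to $(e_n)$. This is a contradiction.
\end{proof}

\section{Conditional RUD bases}\label{sec-bases}

In this section $\vep a$ denotes the vector obtained from $a$ by multiplying its scalar coordinates by independent uniform signs.

\subsection{The space $c_0$}\label{sec-c0}

Let $E_k=\ell_\infty^{N_k}$, where $N_1=1$ and $N_{k+1}=2N_k^2$. For $u,v\in E_k$, let $J(u,v)\in E_{k+1}$ be the list, in a fixed order, of all the numbers $u(i)\pm v(j)$ with $1\le i,j\le N_k$. Then $J$ is linear on $E_k\oplus E_k$, and
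\begin{equation}\label{J}
\|J(u,v)\|=\|u\|+\|v\|.
\end{equation}
Fix $n$, and let $Z_n=(E_1\oplus\dots\oplus E_n)_\infty$. For $a=(a_1,\dots,a_n)\in Z_n$, define $Ta=(x_1,\dots,x_n)\in Z_n$ by
\begin{equation}\label{rec}
x_1=a_1,\qquad x_{k+1}=a_{k+1}+J(x_k,a_k/2)\quad(1\le k<n).
\end{equation}
The linear operator $T$ is triangular with ones on the diagonal, hence invertible. List the unit vectors of $Z_n$ starting with those of $E_1$, then those of $E_2$, and so on. Their images under $T$ form a basis $\mathcal B_n$ of $Z_n$, in which the vector with coefficients $a$ is $Ta$.

\begin{proposition}\label{finite}
The basis constant of $\mathcal B_n$ is at most $7$, and for every $a\in Z_n$,
\begin{equation}\label{est}
\frac23\|Ta\|\le\sum_{k=1}^n\|a_k\|\le3\,\E\|T(\vep a)\|.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $x=Ta$ has norm one. By \eqref{J} and \eqref{rec}, $\|a_1\|\le1$ and $\|a_{k+1}\|\le2+\|a_k\|/2$, so $\|a_k\|\le4$ for all $k$. A partial sum of the expansion of $x$ has the form
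$$
y=T(a_1,\dots,a_{m-1},b,0,\dots,0),
$$
where $b$ is $a_m$ with some coordinates replaced by zero. Then $y_k=x_k$ for $k<m$, the vector $y_m=x_m-(a_m-b)$ has norm at most $5$, and $\|y_k\|=\|y_m\|+\|b\|/2\le7$ for $k>m$. Thus $\|y\|\le7$.

The first inequality in \eqref{est} follows by iterating
$$
\|x_{k+1}\|\le\|x_k\|+\tfrac12\|a_k\|+\|a_{k+1}\|.
$$
For the second, let $M_k$ be the expected norm of the $k$-th component of $T(\vep a)$, so that $M_1=\|a_1\|$. In the formula \eqref{rec} for the component $k+1$, reversing all the signs in $E_{k+1}$ negates the first summand and preserves the second. Since $\|u+v\|+\|u-v\|\ge2\max\{\|u\|,\|v\|\}$, we get from \eqref{J} that
$$
M_{k+1}\ge\max\big\{\|a_{k+1}\|,\ M_k+\tfrac12\|a_k\|\big\}.
$$
Hence $\|a_n\|\le M_n$ and $\sum_{k<n}\|a_k\|\le2M_n$. As $M_n\le\E\|T(\vep a)\|$, this proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{c0}]
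The $c_0$-sum of the spaces $Z_n$ is isometric to $c_0$. By Proposition \ref{finite}, the concatenation of $\mathcal B_1,\mathcal B_2,\dots$ is a basis of this sum, with basis constant at most $7$. Each $\mathcal B_n$ is $\frac92$-RUD by \eqref{est}. So is the concatenation, because a maximum of expectations is at most the expectation of the maximum.

To see that it is conditional, take $x\in Z_n$ with $\|x_k\|=1$ for odd $k$ and $x_k=0$ for even $k$, and let $a=T^{-1}x$. For even $k$, \eqref{J} and \eqref{rec} give $\|a_k\|\ge\|x_{k-1}\|=1$. Thus $\|Ta\|=1$, whereas $\E\|T(\vep a)\|\ge\lfloor n/2\rfloor/3$ by \eqref{est}.
\end{proof}

\subsection{Spaces with a symmetric basis}

Let $(e_t)_{t\in\N}$ be a normalized $1$-symmetric basis of $X$, and fix an integer $q\ge2$. Let $\mathcal T_n$ be the tree of words $t$ of length $|t|\le n$ in $q$ letters. Its root is the empty word, and the children of a word are its one-letter extensions in $\mathcal T_n$.

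List disjoint copies of $\mathcal T_1,\mathcal T_2,\dots$ one after another, each in lexicographic order, with every word preceding its extensions. This identifies the nodes with $\N$ in such a way that
\begin{equation}\label{interval}
\text{each node $t$ and its descendants form an interval starting at $t$.}
\end{equation}
On the linear span of $(e_t)$, define
$$
Se_t=\frac12\sum_{s\text{ child of }t}e_s,\qquad y_t=(I-S)e_t.
$$
By symmetry, the operator that moves each node to its $i$-th child, and annihilates the leaves, is a contraction. Hence $\|S\|\le q/2$. Moreover $S$ is nilpotent on the span of each tree, so the $y_t$ are linearly independent and have the same span as the $e_t$.

\begin{proposition}\label{treebasis}
The sequence $(y_t)$ is a basis of $X$ with basis constant at most $1+q$. For every finitely supported $a=\sum_ta_te_t$,
\begin{equation}\label{est2}
\frac1{1+q/2}\Big\|\sum_ta_ty_t\Big\|\le\|a\|\le\E\Big\|\sum_t\vep_ta_ty_t\Big\|.
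\end{equation}
\end{proposition}

\begin{proof}
Let $z=\sum_ta_ty_t=(I-S)a$, and fix $m\in\N$. Let $B=\{t_0,\dots,t_r\}$ be the path from the root $t_0$ of the tree containing $m$ to the node $t_r=m$. Then $a_{t_0}=z_{t_0}$ and $a_{t_j}=z_{t_j}+\frac12a_{t_{j-1}}$ for $1\le j\le r$. By symmetry $\|P_Ba\|\le\|z\|+\frac12\|P_Ba\|$, that is,
$$
\|P_Ba\|\le2\|z\|.
$$
Put $P=P_{\{1,\dots,m\}}$. Since parents precede their children, $(I-S)Pa$ agrees with $z$ on the first $m$ coordinates. Its remaining coordinates come from the nodes $t\le m$ that have a child beyond $m$, and by \eqref{interval} all these nodes lie in $B$. Therefore
$$
\sum_{t\le m}a_ty_t=(I-S)Pa=Pz-(I-P)SP_Ba.
$$
This vector has norm at most $(1+q)\|z\|$, so $(y_t)$ is a basis by (a).

The first inequality in \eqref{est2} holds because $\|I-S\|\le1+q/2$. For the second, the matrix of $S$ has zero diagonal and $\E(\vep_s\vep_t)=0$ for $s\ne t$. Thus $\E[\vep S(\vep a)]=0$, where the same signs are used in both places. Consequently,
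\[
\|a\|=\big\|\E[\vep(I-S)(\vep a)]\big\|\le\E\|(I-S)(\vep a)\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
Take $q$ as in \eqref{growth}. The basis $(y_t)$ is RUD by \eqref{est2}. For $a=\sum_{t\in\mathcal T_n}2^{-|t|}e_t$, all the coordinates of $(I-S)a$ cancel except the one at the root, which equals $1$. As $\mathcal T_n$ has $q^n$ leaves,
$$
\Big\|\sum_ta_ty_t\Big\|=1,\qquad\text{whereas}\qquad\E\Big\|\sum_t\vep_ta_ty_t\Big\|\ge\|a\|\ge2^{-n}\la(q^n).
$$
By \eqref{growth}, the basis is conditional.
\end{proof}

For instance, any $q>2^p$ gives a conditional RUD basis of $\ell_p$, $1\le p<\infty$. In particular, $q=5$ gives a conditional Hilbertian basis of $\ell_2$.

\begin{remark}\label{complex}
Theorem \ref{main} also holds for complex scalars. Lemmas \ref{dichotomy} and \ref{tree} have the same proofs, once $1$-symmetry is taken to include all unimodular multipliers. The basis of Lemma \ref{c0} is also a conditional RUD basis of complex $c_0$, as one sees by taking real and imaginary parts.
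\end{remark}

If $X$ already has two non-equivalent normalized unconditional bases, the proof of Theorem \ref{main} need not produce a conditional one. This suggests the following question.

\begin{problem}
Does every Banach space $X$ with an unconditional basis have a conditional RUD basis?
\end{problem}

\end{document}
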